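# The stratified α-approximation theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sufficiently well controlled stratified homotopy equivalence between compact manifold stratified spaces is shown to be close to a stratified homeomorphism (under an assumption on the strata of dimension at most four). The homeomorphism groups of these spaces are locally contractible, proper stratified fibrations with such fibres are bundles, and the spaces fall into countably many homeomorphism types. These results come from a deformation theorem and a stability theorem which have no dimension restriction.

## 1. Introduction

Two theorems govern small perturbations of compact topological manifolds. By Černavskii [2] and Edwards and Kirby [7], a homeomorphism near the identity can be canonically isotoped to the identity. By Chapman and Ferry [4], a well controlled homotopy equivalence is near a homeomorphism. Together they convert homotopy information about a family of manifolds into local triviality. In the smooth category this work is done by vector fields.

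The corresponding singular spaces are Quinn's manifold stratified spaces [21]. Their strata are manifolds, fitted together by homotopy conditions alone, and they need not be locally conelike. Hughes [13] showed that their skeleta nevertheless have approximate tubular neighborhoods. One purpose of that theorem was to carry the geometric topology of manifolds over to these spaces. In this paper we carry over both of the theorems above.

Let $Y_{\rm low}$ be the union of the closures of the strata of $Y$ of dimension at most four. Call a manifold stratified space $Y$ *admissible* if $Y_{\rm low}$ is locally conelike. This holds under the hypothesis of [13], that all nonminimal strata have dimension at least five. It also holds for polyhedra, Whitney stratified sets and orbifolds of every dimension.

**Stratified α-Approximation Theorem 1.1.** *Let $Y$ be a compact admissible manifold stratified space. For every $\varepsilon>0$ there is $\delta>0$ with the following property. Suppose $X$ is a compact manifold stratified space, $f:X\to Y$ is a stratified $\delta$-equivalence, and $f|X_{\rm low}$ is $\delta$-close to a stratified homeomorphism onto $Y_{\rm low}$. Then $f$ is $\varepsilon$-close to a stratified homeomorphism.*

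*If all nonminimal strata of $Y$ have dimension at least five, the condition on $f|X_{\rm low}$ can be omitted.*

The number $\delta$ does not depend on $X$, and no torsion or finiteness obstruction appears.

**Theorem 1.2.** *The group of all homeomorphisms of a compact admissible manifold stratified space is locally contractible. So is the group of stratified homeomorphisms fixing a given pure subset pointwise.*

The next result is a form of Thom's first isotopy lemma in which the submersion hypothesis is replaced by homotopy lifting.

**Theorem 1.3.** *Let $E$ be a locally compact separable metric space with a finite partition, and let $B$ be a finite dimensional, locally path connected metric space. Let $p:E\to B$ be a proper map having the homotopy lifting property with lifts that preserve the partition. Suppose the partition makes each fibre a manifold stratified space whose nonminimal strata have dimension at least five. Then $p$ is a fibre bundle with stratified local trivializations.*

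**Theorem 1.4.** *Up to stratified homeomorphism, there are only countably many compact admissible manifold stratified spaces, and only countably many compact locally conelike spaces.*

Siebenmann [22] proved Theorem 1.2 for locally conelike and weakly conelike spaces. The case of two strata is treated by Hughes, Taylor, Weinberger and Williams [15]. Approximation by homeomorphisms was studied by Handel [10] for cell-like maps of locally conelike spaces, and by Steinberger and West [25] for locally linear actions.

For high dimensional strata, Hughes [11] announced local contractibility, multiparameter isotopy extension and isotopy lemmas. A stratified α-approximation theorem is asserted without proof in [16, §3]. In [13] the details of the applications are deferred to later work, and we have found no published proofs for more than two strata. We know of no earlier statement of Theorem 1.4 or of the stability theorem (8.2) in this generality. We do not decide what happens when $Y_{\rm low}$ is not locally conelike.

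The main problem is that a homeomorphism constructed away from a stratum has only approximate control, so it need not extend over the stratum. We wrap it around a torus, stretch it out to the deleted stratum, unwrap it, and conjugate by dilations supported closer and closer to the stratum. This makes the control exact.

The ingredients have known origins. The engulfing follows Stallings [24], Chapman [3] and Hughes [14]. The wrapping formula adapts Edwards's version of Kirby's torus trick, used in [22]. The stretching adapts the theory of open regular neighborhoods [23]. The gluing follows Perelman (see [18]), and the counting argument follows Cheeger and Kister [5].

Section 2 gives definitions and quoted results. Section 3 isolates two geometric properties, which Sections 4 and 5 verify for admissible spaces. Section 6 describes wrapping. Sections 7 and 8 prove the deformation and stability theorems, and Section 9 deduces the results above.

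## 2. Manifold stratified spaces

This section fixes terminology and lists the results we quote.

A *stratified space* is a locally compact separable metric space $X$ partitioned into locally closed manifolds $X_i$ without boundary. The index set is a finite poset, and $\operatorname{cl}X_i\subseteq\bigcup_{j\le i}X_j$. A *pure subset* is a closed union of strata. A map between spaces with the same index set is *stratified* if it carries $X_i$ into $Y_i$. A homotopy is stratified if all its stages are.

The space $X$ is *locally conelike* if each point has a neighborhood stratified homeomorphic to $\mathbb R^n\times cL$, with its stratum corresponding to $\mathbb R^n\times\{\text{vertex}\}$. Here $cL$ is the open cone on a compact partitioned space.

**Definition 2.1** ([21], [13]). Suppose that $i\le k$ exactly when $X_i\subseteq\operatorname{cl}X_k$. An *exit path* is a path $\omega$ such that $\omega(0,1]$ lies in a single stratum not containing $\omega(0)$. We call $X$ a *manifold stratified space* if the following hold.

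1. For $i<k$, a neighborhood of $X_i$ in $X_i\cup X_k$ deforms into $X_i$ rel $X_i$, with points of $X_k$ staying in $X_k$ until the last moment.
2. Evaluation at $0$ is a fibration from the exit paths going from $X_i$ into $X_k$ to $X_i$.
3. The space of exit paths from any one point deforms into a compact subset of itself, by a homotopy preserving the stratum of $\omega(1)$.

**Definition 2.2.** A stratified map $f:X\to Y$ is a *stratified $\delta$-equivalence* if there are a stratified map $g:Y\to X$ and stratified homotopies $fg\simeq\mathrm{id}$ and $gf\simeq\mathrm{id}$ with the following property. The tracks of the first, and the $f$-images of the tracks of the second, have diameter less than $\delta$.

For compact manifold stratified spaces such an $f$ is a proper homotopy equivalence on each stratum. Corresponding strata therefore have equal dimensions.

We use the maximum norm on $\mathbb R^n$ and put $Q_r=[-r,r]^n$. The open $\varepsilon$-neighborhood of $K$ is $N_\varepsilon K$. Isotopies start at the identity. For $U$ open in $X$, let $\mathcal H(U)$ be the group of end maps of stratified isotopies of $X$ with compact support in $U$.

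**Theorem 2.3** (Hughes [12, 6.2, 6.3]). *Let $S$ be a stratum of a manifold stratified space $Y$. A neighborhood of $S$ deforms into $S$ rel $S$ by a homotopy which is stratified until the last moment. Evaluation at $0$, on the space of all exit paths from $S$, has the homotopy lifting property with stratum preserving lifts.*

This is the cited result applied to the pure subset $S$ of $Y\setminus(\operatorname{cl}S\setminus S)$.

**Theorem 2.4** (Topological engulfing [20], in the form of [23, second paper]). *For each $d$ there is an integer $\ell$ with the following property. Let $(M_0,U_0)\subseteq\dots\subseteq(M_\ell,U_\ell)$ be pairs of open subsets of a $d$-manifold. Suppose each inclusion is homotopic, as a map of pairs, to a map into $U_{i+1}$. Let $P\subseteq M_0$ be a locally tame polyhedron of dimension at most $d-3$, closed in $M_\ell$, with $P\setminus U_0$ compact. Then a compactly supported isotopy of $M_\ell$ carries $U_\ell$ over $P$.*

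**Theorem 2.5** (Chapman and Ferry [4], local form). *Let $N$ be a relatively compact open subset of a metric $d$-manifold $M$, where $d\ge5$, and let $\varepsilon>0$. There is $\delta>0$ such that for each proper $\delta$-equivalence $f:M'\to M$ of $d$-manifolds there is an open embedding $h:N\to M'$ with $fh$ $\varepsilon$-close to the inclusion.*

For closed $M=N$ this also holds when $d\le4$. It is elementary for $d\le1$, and otherwise follows from [17], the Poincaré conjecture, and [8].

**Theorem 2.6.** (a) (Fragmentation [7].) *Let $\varphi_s$ be a compactly supported isotopy of a manifold, and let $\eta>0$. Then $\varphi_1=a_k\cdots a_1$, where each $a_i$ is compactly supported in a coordinate ball subordinate to a prescribed open cover. Moreover, for some subdivision $0=s_0<\dots<s_k=1$, the product $a_i\cdots a_1$ is $\eta$-close to $\varphi_s$ for $s\in[s_{i-1},s_i]$.*

(b) ([1], [9].) *The group of compactly supported homeomorphisms of $\mathbb R^N$ is simple for $N\ge 1$.*

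By the Alexander trick, each $a_i$ is isotopic to the identity within its ball.

**Radial coordinates.** Let $\rho\ge0$ be a function measuring nearness to a stratum. Given $0=t_0<t_1<\cdots\to\infty$ and *levels* $r_0>r_1>\cdots\to0$, choose a decreasing homeomorphism $\tau:[0,\infty)\to(-\infty,\infty]$ with $\tau(r_i)=t_i$. Put $t=\tau\rho$.

Suppose $\Gamma$ is a compact set of pairs $(r,r')$ in which $r=0$ if and only if $r'=0$. If each $r_{i+1}$ is small enough in terms of $r_i$, then no pair in $\Gamma$ has one entry $\ge r_i$ and the other $\le r_{i+1}$. Hence $\tau(r)$ and $\tau(r')$ are at most two steps apart once either is $\ge t_1$. We say that the levels *decrease fast enough* when $r_0$ is small enough and each later level is small enough in terms of its predecessors.

## 3. Flexible spaces

The proofs of the deformation and stability theorems use only two properties of a stratification.

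**Definition 3.1.** A stratified space $X$ is *flexible* if every stratum $S$ satisfies the following conditions.

* **(E)** *Extension.* For $U$ open in $X$, the end map of any isotopy of $S$ with compact support in $U\cap S$ extends to an element of $\mathcal H(U)$.
* **(C)** *Compression.* For compact $K\subseteq S$ and $\varepsilon>0$, there is a neighborhood $V$ of $K$ in $X$ with this property. For every neighborhood $O$ of $S$, some $R\in\mathcal H(N_\varepsilon K\setminus\operatorname{cl}S)$ moves points less than $\varepsilon$ and has $R(V)\subseteq O$.

Both conditions are local. For (E) this follows from 2.6(a). Suppose (C) holds for $K_1$ and $K_2$. Choose $V_2$ for $(K_2,\varepsilon/2)$, then $\eta<\varepsilon/2$ with $N_{2\eta}K_2\subseteq V_2$, and then $V_1$ for $(K_1,\eta)$. Given $O$, choose $R_2$ with $R_2(V_2)\subseteq O$, and then $R_1$ with $R_1(V_1)\subseteq R_2^{-1}(O)$. We get
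$$R_2R_1(V_1\cup N_\eta K_2)\subseteq O,\tag{3.1}$$
so (C) holds for $K_1\cup K_2$.

Thus a space locally stratified homeomorphic to a flexible space is flexible. Pure subsets of flexible spaces are flexible. So are locally conelike spaces: for (E), taper an isotopy along the cone lines, and for (C), push along them.

**Lemma 3.2.** *Let $X$ be flexible. Let $D$ be the origin, or a closed cube about the origin, in a chart of a stratum $S$. Every neighborhood $U$ of $D$ contains a neighborhood $V$ of $D$ with the following property. There is a stratified isotopy $\xi_s$, $0\le s<\infty$, supported in a compact subset of $U$, such that $\xi_s(V)$ converges to the origin.*

*Proof.* Put $D_0=D$ and $D_i=\{0\}$ for $i>0$. Choose open neighborhoods $U_0\supseteq U_1\supseteq\cdots$ of the $D_i$, relatively compact in $U$ and shrinking to $0$. Choose closed cubes $D_i'\subseteq U_i$ and small metric neighborhoods $N_i\subseteq U_i$ of $D_i$ with $\operatorname{cl}N_i\cap S\subseteq D_i'$. Let $V_i\subseteq N_i$ be an open neighborhood given by (C).

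By (E), some $G_i\in\mathcal H(U_i)$ carries $D_i'$ into $V_{i+1}$. Apply (C) with $O=G_i^{-1}(V_{i+1})\cup(X\setminus\operatorname{cl}N_i)$. This gives $R_i\in\mathcal H(N_i)$ with $G_iR_i(V_i)\subseteq V_{i+1}$. Run the isotopies of the $G_iR_i$ in succession, and take $V=V_0$. ∎

In particular, $X$ and the closures of its strata are locally path connected.

## 4. Engulfing in approximate products

This section lifts isotopies approximately through maps which resemble product projections. We fix a bound on the number of strata and on their dimensions. Constants may depend on this bound, but not on the space.

**Definition 4.1.** Let $W$ be open in a stratified space, and let $O\subseteq\mathbb R^N$ be bounded and open. A map $p:W\to\mathbb R^N$, proper over $O$, is a *$\gamma$-product over $O$* if each stratum $M$ meeting $p^{-1}(O)$ satisfies (E) and admits a space $L$ and a map $v:L\times O\to M\cap W$ such that:

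1. $|pv(l,b)-b|<\gamma$ for all $l,b$.
2. If $\dim M\ge5$, there is a map $u:M\cap p^{-1}(O)\to L$ such that $z\mapsto v(uz,pz)$ is homotopic in $M\cap W$ to the inclusion, with $p$ varying by less than $\gamma$ along each track.
3. If $\dim M\le4$, then $v$ is an open embedding whose image contains every $z\in M\cap W$ with $N_\gamma(pz)\subseteq O$.

Write $(x,t)$ for the coordinates in $\mathbb R^{N-1}\times\mathbb R$, and also for the components of $p$.

**Lemma 4.2.** *Let $b\le a$ be continuous functions of $x$, and suppose $a-b$ has compact support $D$. Suppose $\Lambda=\{x\in D,\ b\le t\le a\}$ lies in $O$. For each $\varepsilon>0$ there is $\gamma>0$ such that every $\gamma$-product over $O$ admits $R\in\mathcal H(p^{-1}N_\varepsilon\Lambda)$ which changes $x$ by less than $\varepsilon$ and carries $\{t\ge b+\varepsilon\}$ into $\{t>a-\varepsilon\}$.*

*Proof.* We postpone the condition on $x$ to Step 3. Put $w=a-t$ and $w^*=t-b$. For small $\kappa$ define open subsets of $W$ by
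$$F_j=\{w<j\kappa\},\quad G_j=\{w^*<j\kappa\},\quad \Omega_j=\{d(x,D)<j\kappa,\ w>-j\kappa,\ w^*>-j\kappa\}.$$
All indices below will be less than a constant $J$. Choose $\kappa<\varepsilon/J$ so that the region defining $\Omega_J$ has closure in $O\cap N_\varepsilon\Lambda$. Choose $\gamma$ so that moving a point of $O$ by $\gamma$ changes $x,w,w^*$ by less than $\kappa$.

*Step 1 (One-sided engulfing).* Let $P$ be a compact subset of $M\cap\Omega_j$, where $M$ is a stratum. If $\dim M\ge5$, assume $P$ is a locally tame polyhedron of codimension at least three. Put $j'=j+\ell+3$. We claim that an isotopy of $M$, fixed on $F_j$ and compactly supported in $\Omega_{j'}$, carries $M\cap F_{j'}$ over $P$.

If $\dim M\le4$, push along the $t$-lines of $v(L\times O)$, tapering the push outside a compact subset of $L$.

If $\dim M\ge5$, put
$$M_i=M\cap\Omega_{j+i}\cap\{w>j\kappa\},\qquad U_i=M_i\cap F_{j+3+i}.$$
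Move $z$ first to $v(uz,pz)$. Then increase the $t$-coordinate in the second argument of $v$, if necessary, until $w\le(j+2)\kappa$ there. Cut this homotopy off continuously, so that it is stationary where $w(z)\le(j+1)\kappa$ and runs fully where $w(z)\ge(j+2)\kappa$. It deforms $(M_i,U_i)$ into $U_{i+1}$ within $(M_{i+1},U_{i+1})$. Theorem 2.4, applied to $P\cap M_0$, proves the claim.

The same claim holds for the sets $G_j$.

*Step 2 (Two-sided engulfing).* We construct $g,g'\in\mathcal H(\Omega_j)$ with $g(F_j)\cup g'(G_j)=W$. Then $R=g^{-1}g'$ is as required.

Start with $j=1$ and $g=g'=\mathrm{id}$, and treat the strata in increasing order. The uncovered set is always a compact subset of $\Omega_j$, since it is closed and lies in the union of $p^{-1}(\Lambda)$ and the two supports. Once the strata below $M$ are covered, its intersection with $M$ is compact.

If $\dim M\le4$, apply Step 1 to the $g$-preimage of this intersection, and compose $g$ on the right with the result.

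If $\dim M=d\ge5$, cover the intersection by the interiors of $P_0,\dots,P_d\subseteq M\cap\Omega_j$. By dimension theory, each $P_k$ can be a finite disjoint union of compact polyhedra lying in charts. Suppose the closed set
$$A=\Big(M\setminus\bigcup_i\operatorname{int}P_i\Big)\cup P_0\cup\dots\cup P_{k-1}$$
is covered. Finely triangulate a small polyhedral neighborhood $P^+$ of $P_k$. Step 1 gives $e$ and $e'$, fixed on $F_j$ and $G_j$ respectively, such that $ge(F_{j'})$ contains the $(d-3)$-skeleton and $g'e'(G_{j'})$ contains the dual $2$-skeleton.

Let $\theta$ be Stallings's stretch along the join lines between these skeleta, tapered off inside $P^+$. Then $\theta ge(F_{j'})\cup g'e'(G_{j'})$ contains $P_k$. It still contains $A$ if the mesh is small, because $\theta$ preserves simplices and the compact set $(A\cap P^+)\setminus g'(G_j)$ lies in the open set $g(F_j)$.

In both cases use (E) to extend the moves from $M$, with supports in $\Omega_{j'}$ that miss the strata already treated. A bounded number of steps finishes the construction.

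*Step 3 (Control of $x$).* A partition of unity gives $a=a_0\ge\dots\ge a_N=b$, where each $a_{i-1}-a_i$ is supported in a finite disjoint union of compact sets of diameter less than $\varepsilon/2N$. For small $\mu$, apply Step 2 with tolerance $\mu$ to the functions $a_i+(2i-1)\mu\le a_{i-1}+(2i-1)\mu$.

The resulting $R_i$ carries $\{t\ge a_i+2i\mu\}$ into $\{t>a_{i-1}+2(i-1)\mu\}$. Its isotopy is supported in disjoint thin columns, so it changes $x$ by less than $\varepsilon/N$. Take $R=R_1\cdots R_N$. ∎

**Lemma 4.3.** *Let $\varphi_s$ be an isotopy of $\mathbb R^N$ with compact support in $O$, and let $\varepsilon>0$. There is $\gamma>0$ such that every $\gamma$-product over $O$ admits a stratified isotopy $\Phi_s$, compactly supported in $p^{-1}(O)$, with $|p\Phi_s-\varphi_sp|<\varepsilon$.*

*Proof.* Fix an open ball $\beta\subseteq O$. Call a homeomorphism $\varphi$ with compact support in $\beta$ *liftable* if for every $\varepsilon$ there is $\gamma$ such that every $\gamma$-product admits $\Phi\in\mathcal H(p^{-1}\beta)$ with $|p\Phi-\varphi p|<\varepsilon$.

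The liftable homeomorphisms form a subgroup. It is normal: if $\psi$ has compact support in $\beta$ and $p$ is a $\gamma$-product, then $\psi p$ is a $\gamma'$-product, with $\gamma'\to0$ as $\gamma\to0$.

Chapman's stacking shows that the subgroup is nontrivial. Let $\varphi(x,t)=(x,\varphi_x(t))$ with $\varphi_x(t)\ge t$. Choose a fine partition $t_0<\dots<t_k$ of the $t$-range of $\beta$. Let $R_i$ come from Lemma 4.2 for $b=t_i$ and $a=\varphi_x(t_i)$, with a tolerance much smaller than the gaps $t_{i+1}-t_i$ and $\varphi_x(t_{i+1})-\varphi_x(t_i)$. Put $\Phi=R_0\cdots R_k$.

Consider a point whose $t$-coordinate is nearest to $t_i$. It is fixed by $R_k,\dots,R_{i+1}$. The product $R_{i-1}R_i$ puts it, up to the tolerance, between the graphs of $\varphi_x(t_{i-1})$ and $\varphi_x(t_{i+1})$. The remaining factors fix it. Hence $\varphi$ is liftable.

By 2.6(b), every homeomorphism with compact support in $\beta$ is liftable. Now fragment $\varphi_s$ by 2.6(a), using very small balls. Lift the factors accurately and run their isotopies in succession. Each isotopy is supported over its ball, so the estimate also holds at intermediate times. ∎

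## 5. Flexibility of admissible spaces

We now verify (E) and (C), the latter uniformly for all spaces $\delta$-equivalent to a given one. Condition (E) is a form of Quinn's isotopy extension theorem [21]. We include a proof because we need control of supports.

Let $Y$ be admissible and let $\mathbb R^n$ be a chart in a stratum $S$. If $S\subseteq Y_{\rm low}$, take it from a cone chart $\mathbb R^n\times cL$ of $Y_{\rm low}$. By Tietze's theorem choose $\pi:Y\to\mathbb R^n$ and a proper $\rho:Y\to[0,\infty)$ with $\rho^{-1}(0)=Q_3$ and $\pi|Q_3=\mathrm{id}$. In the cone chart, require them to be the projection and the cone parameter on the part over $Q_3$ where that parameter is at most $1$.

For compact $K\subseteq Q_2$, the sets $\{\pi\in K,\ \rho\le r\}$ shrink to $K$ as $r\to0$. Put $O_j=\operatorname{int}Q_1\times(j-1,j+3)$ for $j\ge2$.

**Lemma 5.1.** (a) *Given $r>0$ and numbers $\gamma_j>0$, there is $\tau$ with $\tau(r)\le0$ such that $(\pi,\tau\rho)$ satisfies 4.1(1)–(3) over $O_j$ with constant $\gamma_j$, for every $j$.*

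(b) *Given $r,\gamma>0$, there are $r_*,\delta>0$ with the following property. Let $f:X\to Y$ be the identity or satisfy the hypotheses of Theorem 1.1, and let $r'>0$. Then there is $\tau$ with*
$$\tau(r)\le0,\qquad \tau(r_*)=3,\qquad \tau(r')\le7/2$$
*such that $(\pi f,\tau\rho f)$ satisfies 4.1(1)–(3) over $O_2$ with constant $\gamma$.*

*Proof.* Let $\mathcal E$ be the space of exit paths from $Q_3$, and let $\mathcal F$ be its fibre over $0$. By Theorem 2.3, the usual fibre homotopy trivialization over a cube can be made stratum preserving. So there are maps $u_0:\mathcal E\to\mathcal F$ and $v_0:\mathcal F\times Q_3\to\mathcal E$, the second over $Q_3$, and a fibre preserving homotopy from $\omega$ to $v_0(u_0\omega,\omega(0))$. All of these preserve strata. By 2.1(3), we may assume that $u_0$ has image in a compact set $C$.

Theorem 2.3 also assigns to each $z\notin S$ near $Q_1$ an exit path $\omega_z$ ending at $z$. Its diameter tends to $0$ as $z$ approaches $S$. Put
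$$u(z)=u_0(\omega_z),\qquad v(l,x,\sigma)=v_0(l,x)(\sigma)\quad(l\in C,\ 0\le\sigma\le1).$$
Join $z$ to $v(uz,\pi z,\rho z)$ through the points
$$z=\omega_z(1),\qquad \omega_z(\sigma_z),\qquad v(uz,\omega_z(0),\sigma_z),\qquad v(uz,\pi z,\rho z).$$
The first and last stages vary the parameters linearly, and the middle stage uses the fibre homotopy. Choose $\sigma_z\in(0,\rho z]$ continuously, so small that the middle stage stays within $\rho z$ of $\omega_z(0)$. The resulting stratified homotopy $H$ extends by the constant homotopy on $S$.

By compactness of $C$, the errors in the $\pi$-coordinate tend uniformly to $0$ near $S$. The pairs $(\sigma,\rho v(l,x,\sigma))$ and $(\rho z,\rho H_sz)$ form a compact set $\Gamma$ as in Section 2. Choose the $t_i$ closely spaced and the levels decreasing fast enough, and put $\sigma=\tau^{-1}(t)$. This proves (a) for strata of dimension at least five. For the other strata use the cone chart.

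For (b), let $g$ be the homotopy inverse of $f$, and let $\theta:X_{\rm low}\to Y_{\rm low}$ be the homeomorphism near $f$. On high dimensional strata use $uf$, $gv$, and the homotopy $\mathrm{id}\simeq gf$ followed by $gHf$. On low dimensional strata use $\theta^{-1}$ composed with the cone chart.

The errors in the $\pi$-coordinate grow by an amount tending to $0$ with $\delta$. The radial pairs, including the pairs $(\rho fz,\rho\theta z)$, form a compact set $\Gamma_f$ as in Section 2, since all maps and homotopies are stratified. As $\delta\to0$, the set $\Gamma_f$ lies uniformly close to the union of $\Gamma$ and the diagonal.

Take closely spaced $t_i$ which include $3$. Fix the levels for $Y$ up to two steps beyond $t=3$; this determines $r_*$. Choose $\delta$ so that these finitely many levels serve for every $\Gamma_f$. Given $f$ and $r'$, choose the remaining levels below $r'$ and decreasing fast enough for $\Gamma_f$. ∎

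**Proposition 5.2.** *Every admissible space $Y$ is flexible. Moreover, let $Y$ be compact, $K\subseteq S$ compact, and $\varepsilon>0$. There are a neighborhood $V$ of $K$ and $\delta>0$ with the following property. For each $f:X\to Y$ as in Theorem 1.1 and each neighborhood $O$ of $f^{-1}(S)$, there is a stratified homeomorphism $R$ of $X$ with $d(fR,f)<\varepsilon$ and $R(f^{-1}V)\subseteq O$.*

*Proof.* We prove (E) by downward induction on strata. By fragmentation, it suffices to extend an isotopy $g_s$ supported in $\operatorname{int}Q_1$, for a chart with $Q_3\subseteq U$.

Let $\lambda:\mathbb R\to[0,1]$ be continuous, equal to $0$ for $t\le0$ and to $1$ for $t\ge1$. Put
$$\psi^j_s(x,t)=(g_{s\lambda(t-j)}(x),t),\qquad \varphi^j_s=\psi^j_s(\psi^{j+1}_s)^{-1}.$$
Then $\varphi^j_s$ has compact support in $O_j$, and $\psi^2_s=\varphi^2_s\varphi^3_s\cdots$. Let $\gamma_j$ be given by Lemma 4.3 for $\varphi^j_s$ and tolerance $10^{-j}$. By Lemma 5.1(a) and induction, $p=(\pi,\tau\rho)$ can be made a $\gamma_j$-product over each $O_j$, with $\{\pi\in Q_1,\ t\ge0\}\subseteq U$.

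The lifts $\Phi^j_s$ have a locally finite product $G_s=\Phi^2_s\Phi^3_s\cdots$ on $Y\setminus S$. Boundedly many factors move any one point, and the $\varphi^j_s$ are translates of one another. Therefore $|pG_s-\psi^2_sp|\to0$ uniformly as $t\to\infty$. So $G_s$ extends by $g_s$ to a stratified isotopy with compact support in $U$. This proves (E) for all admissible spaces, including the spaces $X$ in the statement.

For the remaining assertions, the argument for (3.1) lets us assume $K\subseteq\operatorname{int}Q_1$. Apply Lemma 4.2 over $O_2$ with a small tolerance and $a=4$. Take $2\le b\le4$, with $b=2$ on a neighborhood $K'$ of $K$ in $\mathbb R^n$ and $b=4$ outside a slightly larger small neighborhood. Apply Lemma 5.1(b) to the resulting $\gamma$ and a small $r$. Put $V=\{\pi\in K',\ \rho<r_*\}$.

Given $f$ and $O$, choose $r'$ with $f^{-1}\{\pi\in Q_1,\ \rho\le r'\}\subseteq O$. The resulting $R$ carries $f^{-1}V$ into $O$. It changes $\pi f$ little and is supported where $0<\rho f\le r$, so $fR$ is close to $f$. Taking $f=\mathrm{id}$ gives (C). ∎

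## 6. Wrapping around a torus

This section makes an embedding periodic along a stratum, one coordinate at a time.

Let $\mathbb T=\mathbb R/8\mathbb Z$ and $\Delta=[-20,20]^k\times\mathbb T^{n-k}$. A *frame* for a flexible space $Z$ identifies an open part of a stratum $S$ with a neighborhood of $\Delta$ in $\mathbb R^k\times\mathbb T^{n-k}$. It also includes maps $\pi:Z\to\mathbb R^k\times\mathbb T^{n-k}$ and $\rho:Z\to[0,\infty)$ such that:

* near $\Delta$, we have $S=\rho^{-1}(0)$ and $\pi|S=\mathrm{id}$;
* for compact $K\subseteq\Delta$, the sets $\{\pi\in K,\ \rho\le r\}$ are compact for small $r$ and shrink to $K$.

After shrinking $Z$, one can always take a retraction $\pi$ and $\rho(z)=d(z,\pi z)$.

Write $\Delta=K\times[-20,20]$, and let $s$ be the last coordinate. Let $\nu(s)$ equal $s+8$ for $s\le-9/2$, equal $s$ for $s\ge9/2$, and be linear in between. There are stratified homeomorphisms $T,P$ of $Z$ such that:

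* on $S$ near $K\times[-7,7]$, we have $T(x,s)=(x,s+8)$ and $P(x,s)=(x,\nu(s))$;
* $P=T$ on a neighborhood in $Z$ of $K\times[-7,-5]$;
* $P=\mathrm{id}$ on a neighborhood in $Z$ of $K\times[5,7]$.

Indeed, (E) provides $P$ with support in $\{s<5\}$ and $P^{-1}T$ with support in $\{s>-5\}$.

Let $\Omega$ be a small compact neighborhood of $K\times[-5/2,11/2]$. Identify $z$ with $Tz$ whenever both lie in $\Omega$. This is a closed equivalence relation whose classes have at most two points. The quotient is therefore metrizable, and the quotient map is a local homeomorphism on $\operatorname{int}\Omega$. The image $\hat Z$ of $\operatorname{int}\Omega$ is flexible and has a frame about $K\times\mathbb T$. We identify neighborhoods of $K\times[-2,2]$ in $Z$ and $\hat Z$.

Let $Z'$ be a second framed space, with homeomorphisms $T',P'$. Let $h$ be a partially defined open embedding from $Z$ to $Z'$ which nearly preserves the coordinates. Define
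$$h^\#=\begin{cases}h,&-3\le s<2.9,\\ (T'hT^{-1})(P'hP^{-1})^{-1}h,&2.1<s\le6.\end{cases}\tag{6.1}$$
On the overlap the two bracketed maps agree, so the definition is consistent. For $s>5.1$ we have $P'hP^{-1}=h$, and hence $h^\#=T'hT^{-1}$. Thus $h^\#T=T'h^\#$ where the identification is made, and $h^\#$ descends to a map $\hat h$.

The map $h^\#$ is injective, since each formula is injective and nearly preserves $s$. The relation $h^\#T=T'h^\#$ then makes $\hat h$ injective. So $\hat h$ is an open embedding, equal to $h$ where $|s|\le2$.

We use this construction in two ways.

**6.1. Embeddings near the inclusion.** Take $Z'=Z$, $T'=T$ and $P'=P$. Let $h$ be defined on a fixed neighborhood of $K_1\times[-7,7]$, where $K_1\subseteq K$ is compact.

In a locally compact, locally connected space, an open embedding near the inclusion has image containing any given compact subset of its domain. Its inverse there varies continuously [22, §1]. So for $h$ near the inclusion, $\hat h$ is defined on a fixed neighborhood of $K_1\times\mathbb T$ and depends continuously on $h$. It is the inclusion when $h$ is. If $h$ is the identity on a fixed neighborhood of $K_0\times[-7,7]$, with $K_0\subseteq K_1$ compact, then $\hat h$ is the identity on a fixed neighborhood of $K_0\times\mathbb T$.

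**6.2. Matchings.** Give the framed spaces radial coordinates with $t_i=i\eta$, using the same levels for $Z$ and $\hat Z$. An *$\varepsilon$-matching over* a set $A$ is a stratified homeomorphism between open subsets of $Z$ and $Z'$ which changes $(\pi,t)$ by at most $\varepsilon$, and whose domain and image contain the respective preimages of $A$.

Let the levels decrease fast enough. Then, where they are used, $T^{\pm1}$, $P^{\pm1}$ and the quotient map change $t$ by at most $2\eta$ and act on $\pi$, up to $\eta$, as they do on $S$. The same holds in $Z'$.

Write $c$ for constants depending only on $n$, which may change from line to line. Since $\nu$ is bi-Lipschitz, (6.1) turns a $c\eta$-matching over a box into a $c\eta$-matching over the wrapped box, with the other sides shortened by $c\eta$.

## 7. The deformation theorem

We extend Siebenmann's deformation principle [22] to flexible spaces. The embeddings in this section need not be stratified.

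**Theorem 7.1.** *Let $X$ be flexible. Let $K$ be compact with open neighborhood $U$, and let $A$ be closed with neighborhood $A'$. Consider the open embeddings $h:U\to X$ which are the identity on $U\cap A'$. To each such $h$ near the inclusion one can continuously assign an isotopy $H_s$ of $X$ such that:*

1. *$H_s$ is supported in a fixed compact subset of $U\setminus A$;*
2. *$H_1=h$ on a fixed neighborhood of $K$;*
3. *$H_s=\mathrm{id}$ if $h$ is the inclusion.*

*If $h$ is stratified, so is $H_s$. If in addition $h$ is the identity on a stratum, so is $H_s$.*

*Proof.* We only compose, invert, restrict, lift, and conjugate by stratified maps, so the last two assertions will be automatic.

*Step 1 (Reduction to a handle).* The theorem for $K_1$ and $K_2$ implies it for $K_1\cup K_2$. First treat $K_1$. Then treat $K_2$ for the embedding $H_1^{-1}h$, with a closed neighborhood of $K_1$ added to $A$.

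We use downward induction on strata, for all flexible spaces with the given index set. So assume the theorem for compact sets meeting only strata above $S$. It is enough to treat a compact polyhedron in a chart of $S$. Indeed, a small compact set near $S$ is covered by a neighborhood of such a polyhedron in $U$ and a compact set in higher strata.

Triangulate the polyhedron so finely that every simplex meeting $A$ lies in $\operatorname{int}A'$. Add the other simplices in order of dimension. For a $k$-simplex, choose coordinates $(u,v)\in\mathbb R^k\times\mathbb R^{n-k}$ in $S$ in which its interior is $\{v=0\}$. Arrange that $Q_{20}$ lies in $U$ and misses $A$ and the earlier simplices. Arrange also that $h$ is the identity on a fixed neighborhood of $Q_7\cap\{|u|\ge1\}$.

We must find $H_s$, supported in a prescribed neighborhood of $Q_2$, with $H_1=h$ near $Q_7\cap\{v=0\}$.

*Step 2 (Wrapping and cutting off).* Wrap the $v$-coordinates by 6.1. This gives a flexible space $Z$ and an embedding $\hat h$, defined near $[-7,7]^k\times\mathbb T^{n-k}$ and equal to the identity near the part where $|u|\ge1$.

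Shrink $Z$ and reparametrize $u$ outside $[-7,7]^k$. We may then assume that the lowest stratum is $\mathbb R^k\times\mathbb T^{n-k}$ and that $\pi$ retracts $Z$ onto it. Let $\tilde Z$ be the covering induced from $\mathbb R^n$, with lifted retraction $\pi$. Near $Q_2$ it is identified with $X$.

The set $K_0=[-1,1]^k\times\mathbb T^{n-k}$ has a neighborhood $V\subseteq\{|u|<21/20\}$ with the following property.

$(*)$ *For every neighborhood $O$ of $\mathbb R^n$ in $\tilde Z$, there is a stratified homeomorphism $R$ of $\tilde Z$ which is fixed near $\mathbb R^n$, changes $\pi$ by less than $1/20$, and carries the preimage of $V$ into $O$.*

To see this, write $K_0$ as a finite union of compact sets with evenly covered neighborhoods. Repeat the proof of (3.1) in a deck invariant metric, choosing the compressions separately on each sheet.

Let $C\subseteq V$ be a compact neighborhood of $K_0$ in the domain of $\hat h$. Its frontier meets the lowest stratum only where $\hat h$ is locally the identity. Apply the inductive hypothesis to the rest of the frontier. This modifies $\hat h$, away from the lowest stratum, to be the identity near the whole frontier.

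Restrict to $C$ and extend by the identity. We obtain a homeomorphism $g$ of $Z$, supported in $C$ and equal to $\hat h$ near $[-7,7]^k\times\mathbb T^{n-k}$. Let $\tilde g$ be its lift near the identity, so that $|\pi\tilde g-\pi|<1$.

*Step 3 (Compressing).* Let $e:\mathbb R^n\to\operatorname{int}Q_2$ be a radial homeomorphism which fixes $Q_{3/2}$ and does not increase norms. Write $e=a_1a_2\cdots$, where the $a_i$ are radial homeomorphisms whose compact supports miss $Q_{4/3}$ and go to infinity. Extend them by (E), with locally finite supports missing $Q_{4/3}$. The product of the extensions is a stratified open embedding $E:\tilde Z\to\tilde Z$ extending $e$.

Apply Lemma 3.2 to $Q_2$ in its prescribed neighborhood, obtaining $\xi_s$ and a neighborhood $V_0$. Take $V_0$ compact and inside the region identified with $X$. Choose a neighborhood $O$ of $\mathbb R^n$ with $E(O)\subseteq V_0$ and
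$$|\pi Ez-e\pi z|+d(Ez,\pi Ez)<\frac1{20(1+|\pi z|)}\qquad(z\in O).$$
Take $R$ from $(*)$ and put $j=ER$. Define $H=j\tilde gj^{-1}$ on the image of $j$, and $H=\mathrm{id}$ elsewhere.

The map $e$ sends sets of bounded diameter near infinity to sets of small diameter. So $d(j\tilde gz,jz)\to0$ as $z\to\infty$ in the preimage of $C$, uniformly in $h$. Hence $H$ is a homeomorphism supported in $V_0$, and it depends continuously on $h$. Regard it as a homeomorphism of $X$.

Near $Q_{4/3}$ the map $j$ is the identity, so $H=h$ there. The support of $H$ lies in $\{|u|\le5/4\}$, so $H=\mathrm{id}=h$ near the rest of $Q_7\cap\{v=0\}$.

*Step 4 (The Alexander trick).* The conjugates $\xi_sH\xi_s^{-1}$ are supported in $\xi_s(V_0)$. They therefore tend to the identity uniformly in $h$ as $s\to\infty$. Reversing and reparametrizing this path gives $H_s$. ∎

## 8. The stability theorem

This section shows that flexible spaces which converge in a uniform way are eventually homeomorphic to their limit.

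**Definition 8.1.** Let $Y,X_1,X_2,\dots$ be compact stratified spaces with the same index set. Suppose $Y$ lies in a compact metric space $\Sigma$, and let $f_i:X_i\to\Sigma$ be maps. We say $X_i\to Y$ *regularly* if the following hold for each stratum $S$ of $Y$ and the corresponding strata $S_i$ of $X_i$.

1. $f_i(\operatorname{cl}S_i)\to\operatorname{cl}S$ in the Hausdorff metric.
2. Each point of $S$ has a neighborhood in $S$ with open embeddings $\phi_i$ into $S_i$, for large $i$, such that $f_i\phi_i$ converges uniformly to the inclusion.
3. For each $\varepsilon$ there is $\eta$ such that, for large $i$, points of $X_i$ with $\eta$-close images are joined by a path whose image has diameter less than $\varepsilon$. The same holds within $\operatorname{cl}S_i$.
4. For compact $K\subseteq S$ and $\varepsilon>0$, there is a neighborhood $V$ of $K$ in $\Sigma$ with this property. For all large $i$ and every neighborhood $O$ of $S_i$, some stratified homeomorphism $R$ of $X_i$ has $d(f_iR,f_i)<\varepsilon$ and $R(f_i^{-1}V)\subseteq O$.

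**Stability Theorem 8.2.** *If $Y$ and the $X_i$ are flexible and $X_i\to Y$ regularly, then for large $i$ there are stratified homeomorphisms $h_i:Y\to X_i$ such that $f_ih_i$ converges uniformly to the inclusion.*

The central step extends a matching from a shell around a stratum over the stratum itself.

**Proposition 8.3.** *Let $Z,Z'$ be flexible spaces framed about $Q_{20}\subseteq\mathbb R^n$. Let $1/\eta$ be a large multiple of $16$, and let the levels of each space decrease fast enough, depending only on that space and $\eta$. Suppose $h$ is a $2\eta$-matching over $Q_{10}\times[1/16,15/16]$. Then there is a stratified open embedding*
$$g:\{\pi\in\operatorname{int}Q_1,\ 3/8<t\le\infty\}\to Z'$$
*with $g=h$ where $t<7/16$, and with*
$$|\pi'g-\pi|\le c\eta,\qquad t'g\ge\min(t,1/2)-c\eta.$$

*Proof. Step 1 (Wrapping).* Apply 6.2 to all $n$ coordinates. We may now assume that both strata are the torus $S=\mathbb T^n$ and that $h$ is a $c\eta$-matching over $\mathbb T^n\times[1/8,7/8]$. Over $Q_2$ the spaces and $h$ are unchanged, and the coordinates have changed by at most $c\eta$.

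Put $V(a)=\{t>a\}$, and define $V'(a)$ similarly. For open neighborhoods $A\subseteq B$ of $S$, write $A<_\varepsilon B$ if $\operatorname{cl}A\subseteq B$ and the following holds. The set $A$ can be carried into any neighborhood of $S$ by a stratified homeomorphism which has compact support in $B\setminus S$ and changes $\pi$ by at most $\varepsilon$.

By (C), fast decreasing levels give
$$V((i+1)\eta)<_{2^{-i}\eta}V(i\eta)\tag{8.1}$$
for all $i\ge0$, and likewise in $Z'$.

*Step 2 (Stretching to the deleted stratum).*

**Claim 8.4.** *If $W_{k+1}<_\varepsilon W_k$ for all $k\ge0$, there is a stratified homeomorphism $\Phi:Z\setminus\bigcap W_k\to Z\setminus S$ which is the identity off $W_0$ and changes $\pi$ by at most $2\varepsilon$.*

*Proof.* Successively choose neighborhoods $O_k$ shrinking to $S$, and compressions $R_k$ supported in $W_k\setminus S$. Require that $R_0,\dots,R_{k-1}$ fix $O_k$ pointwise and that $R_k(W_{k+1})\subseteq O_k$.

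The products $R_0\cdots R_k$ stabilize locally on $Z\setminus\bigcap W_k$ to an open embedding $\Phi$. The image of $Z\setminus W_{k+1}$ contains $Z\setminus O_k$, so $\Phi$ is onto $Z\setminus S$. On $W_k\setminus W_{k+1}$ we have $\Phi=R_{k-1}R_k$, where $R_{-1}=\mathrm{id}$. This gives the estimate. ∎

We construct such a sequence with all frontiers inside the shell. Put $V_k=V(1/2+k\eta)$. For $k\ge1$, use (8.1) to choose $R_k$ supported in $V_{k-1}$ with $R_k(V_k)\subseteq V_{k+1}$. Set
$$\Psi_k=R_1^{-1}\cdots R_k^{-1},\qquad W_k=\Psi_k(V_k)=\Psi_{k+1}(V_k).$$
Each $\Psi_k$ changes $\pi$ by at most $\eta$. Conjugating (8.1) by $\Psi_{k+1}$ gives $W_{k+1}<_{3\eta}W_k$. Also $\Psi_k(V_{k+1})\supseteq\Psi_{k-1}(V_k)$, so
$$V_1\subseteq W_k\subseteq V_0\quad\text{for all }k.$$

Define $W_k'=h(W_k\cap\{t<7/8\})\cup V'(3/4)$. These are open sets containing $V'(9/16)$, and $h$ carries $W_0\setminus W_k$ onto $W_0'\setminus W_k'$.

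**Claim 8.5.** $W'_{k+1}<_{c\eta}W'_k$ *for all $k$.*

*Proof.* Let $R$ compress $W_{k+1}$ into $V(3/4)$ within $W_k$. Let $\Theta$, supported in $V(3/4)$, compress $V(13/16)$ off the support of $R$. Then $\Theta^{-1}R\Theta$ still carries $W_{k+1}$ into $V(3/4)$. It changes $\pi$ by at most $5\eta$, and its support lies in $W_k\setminus V(13/16)$.

We can therefore conjugate it by $h$ and extend by the identity. The result is supported in $W_k'$ and carries $W_{k+1}'$ into $V'(5/8)$. Follow it by a compression of $V'(5/8)$ within $V'(9/16)$. ∎

Claim 8.4 now gives $\Phi$ and $\Phi'$. Put $F=\Phi'h\Phi^{-1}$ on $V(1/4)\setminus S$. This map equals $h$ where $t\le1/2$. It carries $W_0\setminus S$ onto $W_0'\setminus S$ and changes $\pi$ by at most $c\eta$. A sequence approaches $S$ if and only if its $F$-image does.

*Step 3 (Making the control exact).* Pass to the coverings induced from $\mathbb R^n\to\mathbb T^n$. Lift $F$ so that $|\pi'F-\pi|\le c\eta$, and keep the same notation.

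There are homeomorphisms $a_1,a_2,\dots$ of $\mathbb R^n$, each supported in a ball of diameter less than $\eta$, such that $e_j=a_j\cdots a_1$ is $\eta$-close on $Q_3$ to multiplication by some $\lambda_j\ge1$. Here $\lambda_0=1$ and $\lambda_j\to\infty$. To obtain them, apply 2.6(a) in turn to compactly supported isotopies which are multiplication by $1+s$ on $2^iQ_3$.

If $x\in Q_2$ and $|e_jx-e_jx'|\le c\eta$, then $x'\in Q_3$, since $e_j(\partial Q_3)$ is at distance at least $\lambda_j-2\eta$ from $e_jx$. Consequently
$$|x-x'|\le c\eta/\lambda_j.\tag{8.2}$$

By (E), extend $a_j$ to $A_j$ and $A_j'$ in the two covering spaces. Their supports are to lie in $\{t>3/4\}$ and $\{t'>3/4\}$, and to have projections to $\mathbb R^n$ of diameter less than $2\eta$. Put
$$E_j=A_j\cdots A_1,\qquad E_j'=A_j'\cdots A_1',\qquad g_j=(E_j')^{-1}FE_j.$$
Then $g_j=g_{j-1}$ outside
$$D_j=E_{j-1}^{-1}\big(\operatorname{supp}A_j\cup F^{-1}\operatorname{supp}A_j'\big).$$
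Choose the supports successively. By making them thin, we can put $D_j$ and its image under $g_j$ as near as we please to a fixed compact subset of $\mathbb R^n$. In particular we require $\rho<1/j$ and $\rho'<1/j$ on these sets.

Suppose $\pi z$ or $\pi'g_jz$ lies in $Q_2$. We have the two estimates
$$|\pi'g_jz-\pi z|\le\begin{cases}c\eta/\lambda_j&\text{if $z$ is near enough to $\mathbb R^n$, depending on $j$},\\ c\eta/\lambda_{j-1}&\text{if }z\in D_j.\end{cases}\tag{8.3}$$
The first follows from (8.2), since $E_j$ and $E_j'$ extend $e_j$. For the second, write
$$g_j=(E'_{j-1})^{-1}\big[(A_j')^{-1}FA_j\big]E_{j-1}.$$
The bracket changes $\pi$ by at most $c\eta$. The maps $E_{j-1},E_{j-1}'$ were fixed before the supports of $A_j,A_j'$ were chosen. So thin supports reduce the estimate to (8.2) for $e_{j-1}$.

Off $\mathbb R^n$, both $g_j$ and $g_j^{-1}$ are locally eventually constant. Their limits are inverse homeomorphisms $g$ and $g^{-1}$. For each $m$, either $gz=g_mz$, or $gz=g_jz$ for some $j>m$ with $z\in D_j$. Thus (8.3) gives $|\pi'g-\pi|\le c\eta$ over $Q_2$. Since $\lambda_j\to\infty$, it also shows that $g$ and $g^{-1}$ extend continuously by the identity over $\operatorname{int}Q_2$.

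Finally, $g=h$ where $t\le1/2$, and $g$ sends the remaining points into the preimage of $W_0'$. Restricting to the part over $\operatorname{int}Q_1$ returns us to the original spaces and proves the proposition. ∎

**Lemma 8.6.** *Assume regular convergence. Let $N\subseteq Y$ be open, and let $h_i:N\to X_i$ be open embeddings with $f_ih_i$ converging uniformly to the inclusion. If $C\subseteq\Sigma$ is compact and $C\cap Y\subseteq N$, then $f_i^{-1}(C)\subseteq h_i(N)$ for large $i$. The same holds with $\operatorname{cl}S,\operatorname{cl}S_i$ in place of $Y,X_i$.*

*Proof.* Otherwise, along a subsequence, there are points $z_i\notin h_i(N)$ with $f_iz_i\to y\in C\cap Y$. By 8.1(3), join $z_i$ to $h_i(y)$ by paths whose images shrink to $y$. Let $N_0\subseteq N$ be a compact neighborhood of $y$. For large $i$ the paths miss the image of the frontier of $N_0$. So $z_i\in h_i(N_0)$, a contradiction. ∎

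*Proof of Theorem 8.2.* Call a compact subset of $Y$ *good* if some neighborhood of it has stratified open embeddings $h_i$ into $X_i$, for large $i$, with $f_ih_i$ converging uniformly to the inclusion. By Lemma 8.6 with $C=\Sigma$, it suffices to show that $Y$ is good.

*Step 1 (Gluing).* Let $K_1,K_2$ be good, with embeddings $h_i^1,h_i^2$ defined near compact neighborhoods $K_1',K_2'$. By Lemma 8.6, $(h_i^2)^{-1}h_i^1$ is defined on a fixed neighborhood of $K_1'\cap K_2'$ for large $i$, and it converges to the inclusion.

Theorem 7.1 gives stratified homeomorphisms $H_i\to\mathrm{id}$, supported in that neighborhood, with $h_i^2H_i=h_i^1$ on $K_1'\cap K_2'$. So $h_i^1$ and $h_i^2H_i$ combine to a local homeomorphism on $\operatorname{int}K_1'\cup\operatorname{int}K_2'$. Points with the same image are close for large $i$. By the Lebesgue number lemma, the map is injective on a fixed smaller neighborhood of $K_1\cup K_2$. Thus finite unions of good sets are good.

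It remains to show that each point $y$ is good. Let $S$ be its stratum. By downward induction, compact sets meeting only strata above $S$ are good.

*Step 2 (Choices in $Y$).* Using 8.1(2), take charts $\phi:\mathbb R^n\to S$ and $\phi_i:\mathbb R^n\to S_i$ with $\phi(0)=y$ and $f_i\phi_i\to\phi$. Choose $\pi:\Sigma\to Q_{30}$ with $\pi\phi=\mathrm{id}$ on $Q_{30}$, and put $\rho(z)=d(z,\phi\pi z)$. Define $\pi',\rho'$ on $X_i$ in the same way, using $\phi_i$ and a metric on $X_i$.

Fix $r$ so small that $A=Y\cap\{\pi\in Q_{12},\ \rho\le r\}$ consists of $K=\phi(Q_{12})$ and points of strata above $S$. Put
$$N=Y\cap\{\pi\in\operatorname{int}Q_1,\ \rho<r\}.$$
We shall embed $N$ in $X_i$, for all large $i$, with any prescribed accuracy.

Take $\eta$ small and put $L=1/\eta$. Choose $\varepsilon_0,V_0,r_0,\varepsilon_1,\dots,r_L$ in that order, and write
$$B_j=A\cap\{\rho\le r_j\},\qquad C_j=A\cap\{\rho\ge r_j\}.$$
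The requirements are these.

* $V_j$ is an open set given by 8.1(4) for $(K,\varepsilon_j)$.
* $B_j\subseteq V_j$, and the levels decrease fast enough for Proposition 8.3.
* $\sum_{k>j}\varepsilon_k$ is less than half of both $d(B_j,\Sigma\setminus V_j)$ and $d(C_j,\operatorname{cl}S)$.
* $r_0$ and $\sum\varepsilon_k$ are very small in terms of $\eta$ and $r$.

The set $C_L$ is good. Let $h_i$ be the corresponding embeddings, and fix a large $i$.

*Step 3 (Choices in $X_i$).* Choose $r_0',R_0,r_1',\dots,R_L,r_{L+1}'$ in that order. The levels are to decrease fast enough, and $R_j$ comes from 8.1(4) for $\varepsilon_j$. Put $h=R_0\cdots R_Lh_i$. We claim that the choices can be made so that
$$h(B_j\cap C_L)\subseteq\{\rho'<r_j'\},\qquad h(C_j)\subseteq\{\rho'>r_{j+1}'\}\qquad(0\le j\le L).\tag{8.4}$$

By Lemma 8.6, the part of $\operatorname{cl}S_i$ over a fixed compact neighborhood of $K$ lies in $\phi_i(Q_{30})$. Over that neighborhood, a thin enough neighborhood $O_j$ of $S_i$ therefore lies in $\{\rho'<r_j'\}$. Choose $R_j$ to carry $f_i^{-1}V_j$ into $(R_0\cdots R_{j-1})^{-1}(O_j)$. Whatever the later choices, $R_{j+1}\cdots R_Lh_i$ sends $B_j\cap C_L$ into $f_i^{-1}V_j$. This gives the first inclusion.

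Similarly, $R_{j+1}\cdots R_Lh_i(C_j)$ lies in a compact set which misses $\operatorname{cl}S_i$ and does not depend on the later choices. On its image under $R_0\cdots R_j$, the function $\rho'$ has a positive minimum. Choosing $r_{j+1}'$ below this minimum gives the second inclusion.

By (8.4), $h$ changes $t$ by at most $2\eta$ where $0\le t\le1$. There it also changes $\pi$ by at most $2\eta$, because $f_ih$ is near the inclusion and $\pi'$ is near $\pi f_i$ on $\{\rho'\le r_0'\}$.

Suppose $w\in X_i$ lies over $Q_{10}\times[1/16,15/16]$, and put $z=(R_0\cdots R_L)^{-1}w$. Then $f_iz\notin V_L$, since otherwise $t'(w)>1$. So $f_iz$ lies in the compact set $\{\pi\in Q_{11},\ \rho\le r/2\}\setminus V_L$, which meets $Y$ inside $\operatorname{int}C_L$. Lemma 8.6 shows that $w$ is in the image of $h$, and (8.4) shows that its preimage has $0<t<1$. Hence $h$ restricts to a $2\eta$-matching over $Q_{10}\times[1/16,15/16]$.

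*Step 4 (Completion of the proof).* Let $g$ be given by Proposition 8.3. On $N$, use $h$ where $t<7/16$ and $g$ where $t>3/8$. These agree on the overlap. By the radial estimates, the images of $\{t\le3/8\}$ and $\{t\ge7/16\}$ are disjoint. So we obtain a stratified open embedding of $N$.

Where $h$ is used, its composite with $f_i$ is near the inclusion. Where $g$ is used, $z$ is near $\phi\pi z$, the point $f_igz$ is near $\phi\pi'gz$, and $|\pi'gz-\pi z|\le c\eta$. Since $\eta$ was arbitrarily small and $N$ is fixed, $y$ is good. ∎

## 9. Proofs of the main results

We now combine Proposition 5.2 with the theorems of the last two sections.

*Proof of Theorem 1.1.* Let $f_i:X_i\to Y$ satisfy the hypotheses with $\delta_i\to0$. All these spaces are admissible, hence flexible. We check that $X_i\to Y$ regularly, with $\Sigma=Y$.

Condition (1) is immediate from the stratified homotopy inverses. Condition (2) is Theorem 2.5 for strata of dimension at least five, and is part of the hypothesis for the others. For (3), join $z$ to $g_if_iz$ by the given homotopy, and use the $g_i$-images of short paths in $Y$ or $\operatorname{cl}S$. Condition (4) is Proposition 5.2.

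Theorem 8.2 gives stratified homeomorphisms $h_i$ with $d(f_i,h_i^{-1})\to0$. Since this holds for every such sequence, the required $\delta$ exists.

If the nonminimal strata have dimension at least five, then $Y_{\rm low}$ is a disjoint union of closed manifolds. The low dimensional cases of Theorem 2.5 supply the omitted hypothesis, after decreasing $\delta$. ∎

*Proof of Theorem 1.2.* Apply Theorem 7.1 with $K=U=Y$ and $A=A'=\emptyset$. The isotopies contract a neighborhood of the identity, keep the identity fixed, and preserve the subgroups in question. ∎

For the next proof we use Michael's selection theorem [19, Theorem 1.2]. Consider a lower semicontinuous family of nonempty closed subsets of a completely metrizable space, parametrized by a finite dimensional metric space. If the family is equi-locally $k$-connected for all $k$, then it has continuous local selections.

*Proof of Theorem 1.3.* Since $B$ is metric, Hurewicz's reparametrization gives a partition preserving lifting function which lifts constant paths to constant paths. Fix $b\in B$. Transport along short paths gives stratified $\delta$-equivalences $E_{b'}\to E_b$. As $b'\to b$, both $\delta$ and the distance that points move in $E$ tend to $0$. By Theorem 1.1, there are stratified homeomorphisms $k_{b'}:E_b\to E_{b'}$ converging to the inclusion.

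We finish as Dyer and Hamstrom do [6]. Fix a fibre $F=E_{b_0}$. For $b$ near $b_0$, let $\mathcal E_b$ be the nonempty set of stratified homeomorphisms $F\to E_b$. It is closed in the completely metrizable space of embeddings of $F$ in $E$. Composition with $k_{b'}$ shows that the family is lower semicontinuous.

Consider a sphere in $\mathcal E_{b'}$ near a given point of $\mathcal E_b$. Move it to $\mathcal E_b$ by $k_{b'}^{-1}$, contract it in a small set by Theorem 1.2, and move the contraction back. This proves equi-local connectedness. A local selection gives a fibre preserving continuous bijection $F\times B_0\to p^{-1}(B_0)$, for a neighborhood $B_0$ of $b_0$. It is a homeomorphism because $F$ is compact. ∎

*Proof of Theorem 1.4.* We show that there are only countably many compact flexible spaces. Otherwise there are uncountably many inequivalent ones with the same index poset and the same dimensions of strata. Embed each in the Hilbert cube $\Sigma$. For each stratum $S$, record:

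* the compact sets $\operatorname{cl}S$ and $\operatorname{cl}S\setminus S$;
* a sequence of charts $\mathbb R^n\to S\subseteq\Sigma$ covering $S$;
* for each $j$, an integer $k$ such that $1/k$-close points of the space, or of $\operatorname{cl}S$, are joined there by a path of diameter less than $1/j$;
* for each $j$, an integer $l$ such that (C) holds with $\varepsilon=1/j$ and $V=N_{1/l}K_j$, where $K_j=\{x\in S:d(x,\operatorname{cl}S\setminus S)\ge1/j\}$.

These records lie in a separable metrizable space. So the record of some $Y$ is a limit of the records of spaces $X_i$ inequivalent to $Y$.

Conditions 8.1(1)–(3) follow at once. For (4), choose $j$ with $1/j<\varepsilon$ and $d(K,\operatorname{cl}S\setminus S)>2/j$. For large $i$ the integer $l$ is the same for $X_i$ as for $Y$. By Hausdorff convergence, $N_{1/2l}K$ then lies in the $1/l$-neighborhood of the set $K_j$ of $X_i$. So the convergence is regular, contradicting Theorem 8.2. ∎

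Finally, we obtain the multiparameter isotopy extension theorem announced in [11].

**Corollary 9.1.** *Let $Y$ be a compact manifold stratified space whose nonminimal strata have dimension at least five, and let $A$ be a pure subset. Restriction from the group of stratified homeomorphisms of $Y$ to that of $A$ is a Serre fibration.*

*Proof.* By Quinn's theorem [21], every stratified isotopy of $A$ extends to one of $Y$. So the image of restriction contains the identity path component, which is open by Theorem 7.1. By the open mapping theorem for Polish groups, restriction is an open map. Its kernel is locally contractible by Theorem 1.2, so the cosets of the kernel are equi-locally $k$-connected for all $k$. Michael's theorem gives local lifts of every map of a cube into the image. The pullback over the cube is therefore a principal bundle, and the lifting property follows. ∎
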